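# A short proof of second-order sufficient optimality conditions for an Allen–Cahn equation with singular potentials and dynamic boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli and Sprekels established second-order sufficient conditions for the distributed and boundary control of an Allen–Cahn equation with singular potentials and a dynamic boundary condition containing the Laplace–Beltrami operator. We give a short, self-contained proof of their theorem. It combines an exact formula for the increment of the cost with one energy estimate, which bounds the $L^3$ norm of a weak solution by the $L^{3/2}$ norm of its source. It uses no differentiability theory for the control-to-state operator, no elliptic regularity, and no compactness. The proof needs fewer assumptions on the data than the original one, and it gives quadratic growth in an $L^2$ neighborhood instead of an $L^\infty$ neighborhood.

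## 1 Introduction

Throughout, $\Omega$ is a bounded domain in $\mathbb R^N$, $N\in\{2,3\}$, whose boundary $\Gamma$ is smooth. We write $\partial_{\mathbf n}$, $\nabla_\Gamma$ and $\Delta_\Gamma$ for the outward normal derivative, the surface gradient and the Laplace–Beltrami operator. For a fixed $T>0$, let $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The data of the cost and of the constraints are as follows.

**(A1)** The weights $\beta_1,\dots,\beta_6$ are nonnegative constants, and $z_Q\in L^2(Q)$, $z_\Sigma\in L^2(\Sigma)$, $z_T\in L^2(\Omega)$, $z_{\Gamma,T}\in L^2(\Gamma)$. The bounds $\widetilde u_1\le\widetilde u_2$ belong to $L^\infty(Q)$, and the bounds $\widetilde u_{1_\Gamma}\le\widetilde u_{2_\Gamma}$ belong to $L^\infty(\Sigma)$.

We study the following problem.

**(CP)** Minimize

$$
\begin{aligned}
&\frac{\beta_1}2\int_Q|y-z_Q|^2+\frac{\beta_2}2\int_\Sigma|y_\Gamma-z_\Sigma|^2+\frac{\beta_3}2\int_\Omega|y(T)-z_T|^2\\
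&\qquad+\frac{\beta_4}2\int_\Gamma|y_\Gamma(T)-z_{\Gamma,T}|^2+\frac{\beta_5}2\int_Q|u|^2+\frac{\beta_6}2\int_\Sigma|u_\Gamma|^2
\end{aligned}\tag{1.1}
$$

over the set $\mathcal U_{\rm ad}$ of measurable pairs $(u,u_\Gamma)$ with $\widetilde u_1\le u\le\widetilde u_2$ and $\widetilde u_{1_\Gamma}\le u_\Gamma\le\widetilde u_{2_\Gamma}$ a.e., where

$$\partial_ty-\Delta y+f'(y)=u\quad\text{in }Q,\tag{1.2}$$

$$\partial_ty_\Gamma-\Delta_\Gamma y_\Gamma+\partial_{\mathbf n}y+g'(y_\Gamma)=u_\Gamma,\qquad y_\Gamma=y_{|\Gamma}\quad\text{on }\Sigma,\tag{1.3}$$

$$y(0)=y_0\ \text{ in }\Omega,\qquad y_\Gamma(0)=y_{0_\Gamma}\ \text{ on }\Gamma.\tag{1.4}$$

The state $y$ is a phase fraction in a material that interacts with the wall of its container. The derivatives of the potentials $f$ and $g$ blow up at the pure phases $0$ and $1$. The model case is a smooth perturbation of $r\ln r+(1-r)\ln(1-r)$.

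Problem **(CP)** was analyzed by Colli and Sprekels [9]. Their analysis culminates in [9, Theorem 3.6]: if a control satisfies the first-order conditions, and the second variation is coercive on the $\tau$-critical cone, then the cost grows quadratically in an $L^\infty$ neighborhood of that control. The proof starts from the strong solution theory of Calatroni and Colli [5] and from $H^2$ estimates for the linearized system. It then constructs two Fréchet derivatives of the control-to-state operator, proves that both are Lipschitz continuous, and concludes by the argument of [15, Theorem 5.17].

The closest later work is by Sprekels and Tröltzsch [14], who add a sparsity term and sharpen the second-order result for $\beta_5,\beta_6>0$. They take the theory of the state system from [5, 9] and recover the two derivatives from the implicit function theorem and a Moser iteration. Sufficiency is then obtained by an indirect argument adapted from [7].

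The contribution of this paper is a proof that bypasses these steps. Testing the difference of two state equations by the adjoint state $p$ gives the increment of the cost exactly. Every delicate term in this formula is the integral of $p$ times two increments of the state, with a bounded coefficient. All three factors are controlled in $L^3$ by the basic energy norm, and the same energy estimate needs only the $L^{3/2}$ norm of the source. This single bound handles both the linearization error and the part of the control increment that lies outside the critical cone.

The individual devices have precedents. Treating bulk and boundary as one measure space is standard for Wentzell boundary conditions [12, 13]. The constant barriers for the state are those of [9, Lemma 2.3]; here they also yield existence. Expansions of the cost by means of a fixed adjoint state are classical. Our formula (3.8) is a parabolic counterpart of the one used for global optimality in [1]; see also [2, 3]. Strongly active sets go back to [11], and we split the control increment as in [15]. Exponents below $2$ were used in [16] to obtain optimality in $L^s$ neighborhoods. For other results that avoid $L^\infty$ neighborhoods of the control, see [6, 8].

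Section 2 contains the energy estimate and the solution of the state equation. In Section 3 we expand the cost and derive the optimality conditions; the main result is Theorem 3.3. An appendix, on which nothing else depends, recovers the regularity of the states and the differentiability theorems of [9]. The existence of optimal controls [9, Theorem 3.1] is a separate matter that we do not revisit. Besides the inequalities of Hölder and Gronwall, we use the continuous embeddings

$$H^1(\Omega)\subset L^4(\Omega),\qquad H^1(\Gamma)\subset L^4(\Gamma).\tag{1.5}$$

## 2 General assumptions and the state equation

Let $\mu$ be the sum of the Lebesgue measure on $\Omega$ and the surface measure on $\Gamma$. We equip $Z:=\overline\Omega\times(0,T)=Q\cup\Sigma$ with the finite measure $\mu\otimes dt$. A pair consisting of a bulk function and a boundary function is then one function on $\overline\Omega$ or on $Z$. From now on, the letters $y,u,y_0,z_T,\widetilde u_1,\widetilde u_2$ stand for the corresponding pairs, and we set

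$$z:=(z_Q,z_\Sigma),\quad\beta:=(\beta_1,\beta_2),\quad\gamma:=(\beta_3,\beta_4),\quad\nu:=(\beta_5,\beta_6),\quad F:=(f,g).$$

For instance, $F'(y)$ equals $f'(y)$ in $Q$ and $g'(y_\Gamma)$ on $\Sigma$. The norm of $L^s(Z)$ is denoted by $\|\cdot\|_s$. We use the spaces

$$
\begin{aligned}
&\mathcal H:=L^2(Z),\qquad\mathcal X:=L^\infty(Z),\qquad H:=L^2(\overline\Omega,\mu),\\
&V:=\{(w,w_\Gamma)\in H^1(\Omega)\times H^1(\Gamma):\ w_\Gamma=w_{|\Gamma}\},\\
&\mathcal W:=H^1(0,T;V^*)\cap L^2(0,T;V).
\end{aligned}
$$

Since $V$ contains $C^\infty(\overline\Omega)$, it is dense in $H$, and $V\subset H\subset V^*$ is a Hilbert triplet. Define $A:V\to V^*$ by

$$\langle Aw,\zeta\rangle:=\int_\Omega\nabla w\cdot\nabla\zeta+\int_\Gamma\nabla_\Gamma w_\Gamma\cdot\nabla_\Gamma\zeta_\Gamma,$$

so that $\|w\|_V^2=\|w\|_H^2+\langle Aw,w\rangle$. The remaining assumptions are these.

**(A2)** $f,g\in C^3(0,1)$, and both $f'(r)$ and $g'(r)$ tend to $-\infty$ as $r\searrow0$ and to $+\infty$ as $r\nearrow1$.

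**(A3)** $y_0\in H$ takes its values, $\mu$-a.e., in a compact subset of $(0,1)$.

We fix $R>0$ such that $\mathcal U_{\rm ad}\subset\mathcal U:=\{u\in\mathcal X:\|u\|_\infty<R\}$. By a *solution* of (1.2)–(1.4) we mean a function $y\in\mathcal W$ such that $0<y<1$ a.e. in $Z$, $F'(y)\in\mathcal H$, and

$$\partial_ty+Ay+F'(y)=u,\qquad y(0)=y_0.\tag{2.1}$$

By Green's formula, every strong solution in the sense of [9] is a solution in this sense.

We take two textbook facts from the theory of linear evolution equations [10, Chapter XVIII]. First, $\mathcal W$ embeds continuously into $C^0([0,T];H)$, the space $C^1([0,T];V)$ is dense in $\mathcal W$, and

$$\frac d{dt}(w,\zeta)_H=\langle\partial_tw,\zeta\rangle+\langle\partial_t\zeta,w\rangle\qquad\text{for }w,\zeta\in\mathcal W.\tag{2.2}$$

Second, by Lions' theorem, for all $c\in\mathcal X$, $b\in\mathcal H$ and $w_0\in H$ there is exactly one $w\in\mathcal W$ with

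$$\partial_tw+Aw+cw=b,\qquad w(0)=w_0.\tag{2.3}$$

We measure states in the norm

$$\|w\|_*:=\|w\|_3+\|w(T)\|_H.$$

**Lemma 2.1** *We have $\mathcal W\subset L^3(Z)$. If $w$ solves (2.3) with $w_0=0$, then*

$$\|w\|_*\le C\,\|b\|_{3/2},\tag{2.4}$$

*where $C$ depends only on $\Omega$, $T$ and an upper bound for $\|c\|_\infty$.*

*Proof.* Let $w\in\mathcal W$. By the Cauchy–Schwarz inequality and (1.5), for a.e. $t$,

$$\int_{\overline\Omega}|w(t)|^3\,d\mu\le\|w(t)\|_H\,\|w(t)\|_{L^4(\mu)}^2\le C\,\|w(t)\|_H\,\|w(t)\|_V^2.$$

Integration in time gives the first claim, together with

$$\|w\|_*^2\le C\Big(\max_{0\le t\le T}\|w(t)\|_H^2+\int_0^T\|w\|_V^2\,dt\Big).\tag{2.5}$$

If $w$ solves (2.3) with $w_0=0$, then testing by $w$ yields

$$\frac12\|w(t)\|_H^2+\int_0^t\|w\|_V^2\,ds\le(1+\|c\|_\infty)\int_0^t\|w\|_H^2\,ds+\|b\|_{3/2}\|w\|_3.$$

Gronwall's lemma and (2.5) give $\|w\|_*^2\le C\|b\|_{3/2}\|w\|_*$, which proves (2.4). ∎

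**Theorem 2.2** *Assume **(A2)** and **(A3)**. For every $u\in\mathcal U$, problem (2.1) has a unique solution $\mathcal S(u)$. There are constants $0<r_*<r^*<1$ and $C>0$ such that, for all $u,\bar u\in\mathcal U$,*

$$r_*\le\mathcal S(u)\le r^*\ \text{ a.e. in }Z,\qquad\|\mathcal S(u)-\mathcal S(\bar u)\|_*\le C\,\|u-\bar u\|_2.\tag{2.6}$$

*Proof.* Choose $0<r_*<r^*<1$ such that $r_*\le y_0\le r^*$ and

$$f',g'\le-R\ \text{ on }(0,r_*],\qquad f',g'\ge R\ \text{ on }[r^*,1).$$

Let $\ell$ bound $|f''|$ and $|g''|$ on $[r_*,r^*]$. Then $G(r):=F'(\max\{r_*,\min\{r,r^*\}\})$ is Lipschitz continuous on $\mathbb R$ with constant $\ell$.

We first solve (2.1) with $G$ in place of $F'$. Map $\zeta\in C^0([0,T];H)$ to the solution $w\in\mathcal W$ of $\partial_tw+Aw=u-G(\zeta)$, $w(0)=y_0$. Testing the difference of two such equations by $w_1-w_2$ gives

$$\|(w_1-w_2)(t)\|_H\le\ell\int_0^t\|\zeta_1-\zeta_2\|_H\,ds.$$

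Hence some iterate of this map is a contraction, and the truncated problem has a unique solution.

Now let $y$ solve either the truncated problem or (2.1). In both cases $b:=\partial_ty+Ay$ belongs to $\mathcal H$, and $b\le0$ where $y>r^*$. Since truncation commutes with the trace, $w:=(y-r^*)^+$ belongs to $L^2(0,T;V)$, and $\langle Ay,w\rangle=\langle Aw,w\rangle\ge0$. Therefore

$$\frac12\|w(t)\|_H^2-\frac12\|w(0)\|_H^2=\int_0^t\langle\partial_ty,w\rangle\,ds\le\int_0^t(b,w)_H\,ds\le0.$$

The equality is the usual chain rule. It is clear for $y\in C^1([0,T];V)$ and extends to $\mathcal W$ by density, because the truncations converge strongly in $C^0([0,T];H)$ and weakly in $L^2(0,T;V)$. As $w(0)=0$, we obtain $y\le r^*$. The same argument gives $y\ge r_*$. Since $G=F'$ on $[r_*,r^*]$, the two problems have the same solutions. This proves existence, uniqueness and the first part of (2.6).

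Finally, the difference of $y=\mathcal S(u)$ and $\bar y=\mathcal S(\bar u)$ solves (2.3) with $w_0=0$, $b=u-\bar u$ and $c=\int_0^1F''(\bar y+s(y-\bar y))\,ds$. Since $\|c\|_\infty\le\ell$ and $Z$ has finite measure, Lemma 2.1 gives the second part of (2.6). ∎

## 3 The optimal control problem

We assume **(A1)**–**(A3)** throughout this section. With $y=\mathcal S(u)$, the cost (1.1) becomes

$$\mathcal J(u)=\frac12\int_Z\beta\,|y-z|^2+\frac12\int_{\overline\Omega}\gamma\,|y(T)-z_T|^2\,d\mu+\frac12\int_Z\nu\,u^2,\qquad u\in\mathcal U.$$

We fix $\bar u\in\mathcal U_{\rm ad}$ and put $\bar y:=\mathcal S(\bar u)$. Constants denoted by $C$ depend only on the data, on $R$ and on $\bar u$.

### 3.1 Expansion of the cost functional

By (2.6), the functions $F''(\bar y)$ and $F'''(\bar y)$ are bounded. Lions' theorem thus provides, for each $h\in\mathcal H$, a unique solution $\phi_h\in\mathcal W$ of the *linearized system*

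$$\partial_t\phi_h+A\phi_h+F''(\bar y)\,\phi_h=h,\qquad\phi_h(0)=0.\tag{3.1}$$

After reversal of time, it also provides a unique solution $p\in\mathcal W$ of the *adjoint system*

$$-\partial_tp+Ap+F''(\bar y)\,p=\beta(\bar y-z),\qquad p(T)=\gamma(\bar y(T)-z_T).\tag{3.2}$$

We put $\lambda:=p+\nu\bar u$ and introduce the quadratic forms

$$
\begin{aligned}
B(w)&:=\int_Z\big(\beta-pF'''(\bar y)\big)\,w^2+\int_{\overline\Omega}\gamma\,w(T)^2\,d\mu,&&w\in\mathcal W,\\
q(h)&:=B(\phi_h)+\int_Z\nu\,h^2,&&h\in\mathcal H.
\end{aligned}\tag{3.3}
$$

Since $p\in L^3(Z)$ by Lemma 2.1, Hölder's inequality shows that $B$ is well defined and that

$$|B(w_1)-B(w_2)|\le C\,\|w_1-w_2\|_*\,\|w_1+w_2\|_*.\tag{3.4}$$

**Lemma 3.1** *For $u\in\mathcal U$, let $v:=u-\bar u$ and $d:=\mathcal S(u)-\bar y$. Then*

$$\|d-\phi_h\|_*\le C\big(\|v-h\|_{3/2}+\|v\|_2^2\big)\qquad\text{for every }h\in\mathcal H.\tag{3.5}$$

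*Moreover, as $\|v\|_2\to0$ with $u\in\mathcal U$,*

$$\mathcal J(u)-\mathcal J(\bar u)=\int_Z\lambda v+\frac12\int_Z\nu v^2+\frac12B(d)+o(\|v\|_2^2).\tag{3.6}$$

*Proof.* Subtracting the two state equations and applying Taylor's formula pointwise, we get $d(0)=0$ and

$$\partial_td+Ad+F''(\bar y)\,d=v-\rho,\qquad\rho:=\tfrac12\big(F'''(\bar y)+\omega\big)\,d^2,\tag{3.7}$$

where

$$\omega:=2\int_0^1(1-s)\big(F'''(\bar y+sd)-F'''(\bar y)\big)\,ds.$$

All arguments of $F'''$ lie in $[r_*,r^*]$. Hence $|\omega|\le C$, and (2.6) gives

$$\|\rho\|_{3/2}\le C\|d\|_3^2\le C\|v\|_2^2.$$

The function $d-\phi_h$ solves (2.3) with $c=F''(\bar y)$, $b=v-h-\rho$ and $w_0=0$. So (3.5) follows from Lemma 2.1.

Next, test (3.7) by $p$ and (3.2) by $d$, subtract, and use (2.2) and the symmetry of $A$. This gives

$$\int_Z\beta(\bar y-z)\,d+\int_{\overline\Omega}\gamma(\bar y(T)-z_T)\,d(T)\,d\mu=\int_Zp\,(v-\rho).$$

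The left-hand side is the part linear in $d$ that appears when the squares in $\mathcal J(u)-\mathcal J(\bar u)$ are expanded. Substituting, we obtain the exact formula

$$\mathcal J(u)-\mathcal J(\bar u)=\int_Z\lambda v+\frac12\int_Z\nu v^2+\frac12B(d)-\frac12\int_Zp\,\omega\,d^2.\tag{3.8}$$

The modulus of the last integral is at most $\|p\omega\|_3\|d\|_3^2\le C\|p\omega\|_3\|v\|_2^2$. If $\|v\|_2\to0$, then $d\to0$ in measure by (2.6). Since $f'''$ and $g'''$ are uniformly continuous on $[r_*,r^*]$, also $\omega\to0$ in measure. As $|p\omega|\le C|p|\in L^3(Z)$, dominated convergence gives $\|p\omega\|_3\to0$. This proves (3.6). ∎

### 3.2 First-order necessary optimality conditions

Let $h\in\mathcal X$ and $u=\bar u+sh$ with $|s|$ small. By (3.5), $\|d-s\phi_h\|_*=O(s^2)$. Hence (3.4) and (3.6) give

$$\mathcal J(\bar u+sh)=\mathcal J(\bar u)+s\int_Z\lambda h+\frac{s^2}2\,q(h)+o(s^2).\tag{3.9}$$

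Thus $\lambda$ is the gradient and $q$ is the second variation of $\mathcal J$ at $\bar u$.

**Corollary 3.2** *If $\bar u$ is locally optimal for **(CP)** in the sense of $\mathcal X$, then*

$$\int_Z(p+\nu\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.\tag{3.10}$$

*Proof.* Since $\mathcal U_{\rm ad}$ is convex, it suffices to take $h=u-\bar u$ in (3.9) and let $s\searrow0$. ∎

### 3.3 Second-order sufficient optimality conditions

For $\tau>0$, the *strongly active set* is

$$Z_\tau:=\{(x,t)\in Z:\ |\lambda(x,t)|>\tau\}.$$

The *$\tau$-critical cone* $C_\tau$ consists of all $h\in\mathcal X$ such that, almost everywhere,

$$h=0\ \text{ in }Z_\tau,\qquad h\ge0\ \text{ where }\bar u=\widetilde u_1,\qquad h\le0\ \text{ where }\bar u=\widetilde u_2.$$

The second-order condition requires constants $\delta,\tau>0$ such that

$$q(h)\ge\delta\,\|h\|_2^2\qquad\text{for all }h\in C_\tau.\tag{3.11}$$

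**Theorem 3.3** *Assume **(A1)**–**(A3)**, and let $\bar u\in\mathcal U_{\rm ad}$ satisfy (3.10) and (3.11). Then there are $\varepsilon,\sigma>0$ such that*

$$\mathcal J(u)\ge\mathcal J(\bar u)+\sigma\,\|u-\bar u\|_2^2\qquad\text{for all }u\in\mathcal U_{\rm ad}\text{ with }\|u-\bar u\|_2\le\varepsilon.\tag{3.12}$$

*In particular, this inequality holds for all admissible controls in a neighborhood of $\bar u$ in $\mathcal X$.*

*Proof.* Let $u\in\mathcal U_{\rm ad}$, and define $v$ and $d$ as in Lemma 3.1. Write $v=h+k$, where

$$h:=v\,\chi_{Z\setminus Z_\tau},\qquad k:=v\,\chi_{Z_\tau}.$$

Since $u$ is admissible, $h\in C_\tau$. The control $\bar u+v\chi_{\{\lambda v<0\}}$ is admissible too, and inserting it in (3.10) shows that $\lambda v\ge0$ a.e. Therefore

$$\int_Z\lambda v=\int_Z|\lambda|\,|v|\ge\tau\,\|k\|_1.\tag{3.13}$$

We compare all error terms with

$$e:=\big(\|h\|_2^2+\|k\|_1\big)^{1/2}.$$

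Since $e^2\le\|v\|_2^2+C\|v\|_2$, we have $e\to0$ as $\|v\|_2\to0$. Since $|k|\le2R$, we also have

$$\|v\|_2^2\le(1+2R)\,e^2,\qquad\|k\|_{3/2}\le(2R)^{1/3}\|k\|_1^{2/3}\le C\,e^{4/3}.\tag{3.14}$$

By (2.4) and (2.6), $\|d+\phi_h\|_*\le Ce$. By (3.5) and (3.14), $\|d-\phi_h\|_*\le C(e^{4/3}+e^2)$. Hence (3.4) gives

$$|B(d)-B(\phi_h)|\le C\,(e^{7/3}+e^3)=o(e^2).$$

Insert this and (3.13) in (3.6), and use $\nu v^2\ge\nu h^2$ and (3.11). As $\|v\|_2\to0$, we obtain

$$\mathcal J(u)-\mathcal J(\bar u)\ \ge\ \tau\|k\|_1+\tfrac12\,q(h)+o(e^2)\ \ge\ m\,e^2+o(e^2),\qquad m:=\min\{\tau,\delta/2\}.$$

Choose $\varepsilon>0$ so that the right-hand side is at least $me^2/2$ whenever $\|v\|_2\le\varepsilon$. By (3.14), inequality (3.12) holds with $\sigma=m/(2+4R)$. The last assertion follows from $\|v\|_2\le C\|v\|_\infty$. ∎

**Remark 1.** Theorem 3.3 contains [9, Theorem 3.6]. The assumptions made there imply **(A1)**–**(A3)**. By Green's formula and uniqueness, the strong solutions of the state, linearized and adjoint systems in [9] coincide with $\mathcal S(u)$, $\phi_h$ and $p$. When the integrals are split into their bulk and boundary parts, (3.10) becomes the variational inequality of [9], and $q(h)$ becomes the expression for $D^2\mathcal J(\bar u)[h,h]$ in [9, Section 3.5]. The cone $C_\tau$ and condition (3.11) are the ones used there.

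**Remark 2.** The following hypotheses of [9] were not needed:

- the $C^4$ regularity of the potentials;
- the convexity of their singular parts $f_1,g_1$, and the bound $|f_1'|\le M_1+M_2|g_1'|$;
- the $H^1$ regularity of the initial data and of the terminal targets;
- the compatibility conditions $\beta_3=\beta_4$ and $z_{\Gamma,T}=z_{T|\Gamma}$.

As in [9], the weights $\beta_5$ and $\beta_6$ may vanish.

## Appendix: Regularity and differentiability of the control-to-state operator

This appendix is not needed for Theorem 3.3. It shows that the same setting also gives a short proof of [9, Theorems 3.2 and 3.5]. The use of the implicit function theorem was suggested in [9, Remark 4] and carried out in [14] in spaces of bounded functions. Cutting off the potentials first makes $L^\infty$ estimates for the linear system unnecessary. Let

$$\mathcal Y:=H^1(0,T;H)\cap C^0([0,T];V)\cap L^2\big(0,T;H^2(\Omega)\times H^2(\Gamma)\big).$$

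**Lemma A.1** *If $w_0\in V$, then the solution of (2.3) belongs to $\mathcal Y$, and*

$$\|w\|_{\mathcal Y}\le C(\|b\|_2+\|w_0\|_V),$$

*where $C$ depends only on $\Omega$, $T$ and an upper bound for $\|c\|_\infty$.*

*Proof.* Testing by $w$ and applying Gronwall's lemma bounds $\|b-cw\|_2$ by the right-hand side, so we may assume $c=0$. Since $A$ is symmetric and nonnegative, the classical regularity theorem for $\partial_tw+Aw=b$ bounds $w$ in $H^1(0,T;H)\cap C^0([0,T];V)$, and $Aw$ in $\mathcal H$, by $C(\|b\|_2+\|w_0\|_V)$; see [4, Théorème 3.6 and Lemme 3.3].

It remains to consider $w\in V$ with $Aw=(a,a_\Gamma)\in H$. Then $-\Delta w=a$ in $\Omega$, so that $\partial_{\mathbf n}w\in H^{-1/2}(\Gamma)$ and $-\Delta_\Gamma w_\Gamma=a_\Gamma-\partial_{\mathbf n}w$. Elliptic regularity on $\Gamma$, elliptic regularity for the Dirichlet problem in $\Omega$, and the trace theorem give successively

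$$w_\Gamma\in H^{3/2}(\Gamma),\qquad w\in H^2(\Omega),\qquad\partial_{\mathbf n}w\in H^{1/2}(\Gamma),\qquad w_\Gamma\in H^2(\Gamma).$$

Each of these norms is bounded by $C(\|Aw\|_H+\|w\|_V)$. ∎

In particular, all states belong to $\mathcal Y$ if $y_0\in V$. Also, $p\in\mathcal Y$ if $\gamma(\bar y(T)-z_T)\in V$. Both conditions hold under the assumptions of [9, Theorem 3.6].

**Theorem A.2** *Assume **(A2)**, **(A3)**, $y_0\in V$, and $f,g\in C^{j+2}(0,1)$ with $j\in\{1,2\}$. Then $\mathcal S$ is the restriction to $\mathcal U$ of a $C^j$ map $\widetilde{\mathcal S}:\mathcal H\to\mathcal Y$ whose derivatives of orders $1,\dots,j$ are bounded and Lipschitz continuous.*

*Proof.* Multiply $F'$ by a function in $C_c^\infty(0,1)$ that equals $1$ near $[r_*,r^*]$, extend the product by zero, and call it $\widetilde G$. Its derivatives up to order $j+1$ are bounded. Since $N\le3$, we have $\mathcal Y\subset L^6(Z)$, so multiplication of two or three elements of $\mathcal Y$ is continuous into $\mathcal H$. By the pointwise Taylor formula, $y\mapsto\widetilde G(y)$ is therefore a $C^j$ map from $\mathcal Y$ to $\mathcal H$ whose derivatives of orders $1,\dots,j$ are bounded and Lipschitz continuous.

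Consider the $C^j$ map

$$\Phi:\mathcal Y\to\mathcal H\times V,\qquad\Phi(y):=\big(\partial_ty+Ay+\widetilde G(y),\,y(0)\big).$$

It is bijective, by the fixed point argument of Theorem 2.2 and by Lemma A.1. Its derivative is invertible everywhere, by Lions' theorem and Lemma A.1. The inverse function theorem shows that $\widetilde{\mathcal S}(u):=\Phi^{-1}(u,y_0)$ is of class $C^j$. By (2.6), it agrees with $\mathcal S$ on $\mathcal U$.

Write $y_u:=\widetilde{\mathcal S}(u)$. The derivative $L_u:=D\widetilde{\mathcal S}(u)$ is the solution operator of (2.3) with $c=\widetilde G'(y_u)$ and $w_0=0$. It is bounded uniformly in $u$, so $u\mapsto y_u$ is Lipschitz continuous. The identity

$$L_uh-L_{\bar u}h=-L_u\big[(\widetilde G'(y_u)-\widetilde G'(y_{\bar u}))\,L_{\bar u}h\big]$$

then shows that $u\mapsto L_u$ is Lipschitz continuous. If $j=2$, differentiating $\Phi(y_u)=(u,y_0)$ twice gives

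$$D^2\widetilde{\mathcal S}(u)[h,k]=-L_u\big[\widetilde G''(y_u)\,(L_uh)\,(L_uk)\big].$$

This is a composition of linear and bilinear operators that are uniformly bounded and Lipschitz continuous in $u$, so it has the same two properties. ∎
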